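\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{A short proof of the global controllability of Boussinesq channel flows through the temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rissel's theorem that the viscous and diffusive Boussinesq system in a planar periodic channel with insulated free-slip walls is globally approximately controllable by heating and cooling in a thin strip. Because of the walls, buoyancy forces are dense among all incompressible forces, which settles the case of a temperature control acting everywhere. A Galilean change of frame then makes the strip travel rapidly through the channel, and averaging reduces the localized problem to that case. Beyond classical wellposedness, the only nonlinear estimate is one application of Gr\"onwall's inequality.

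\begin{center}
\textbf{Keywords}\\ Boussinesq system, approximate controllability, Galilean invariance, averaging\\[6pt]
\textbf{MSC2020}\\ 35Q35, 76D55, 93B05, 93C20
\end{center}
\end{abstract}

\section{Introduction}

A heat source confined to a thin strip can drive a planar Boussinesq flow from any state into any neighborhood of any other state, in any given time. Nersesyan and Rissel proved this on the torus \cite{NR24}, and Rissel then proved it in a periodic channel with walls \cite{R24}. This note gives a short proof of the channel theorem. There are two obstacles: 1) the control reaches the velocity only through buoyancy, whose direction is fixed; 2) the control is localized. The proof in \cite{R24}, which is the only one we know of, combines two singular small-time limits, each with its own expansion and remainder estimates, with a controllability result for a transport equation, and it concatenates three control phases. None of these ingredients is needed here. We work on one fixed time interval, remove the first obstacle by a density argument, and remove the second by an exact change of variables followed by the Riemann--Lebesgue lemma.

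The fluid occupies $\C := (-1,1)\times\T$, where $\T := \R/2\pi\mathbb{Z}$. The walls $\Gamma := \{-1,1\}\times\T$ have outward normal $n$, and gravity is parallel to $e_2 := (0,1)$. The control $\eta$ is supported in
\[
\omega := [-1,1]\times[a,b], \qquad 0\le a<b<2\pi .
\]
Given forces $(\Phi,\psi)$, the velocity $u$, temperature $\theta$, and pressure $p$ solve
\begin{equation}\label{eq:B}
\begin{gathered}
\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta e_2+\Phi,\qquad \nabla\cdot u=0,\\
\partial_t\theta-\tau\Delta\theta+(u\cdot\nabla)\theta=\mathbb{I}_\omega\eta+\psi,\\
u\cdot n=\nabla\wedge u=\partial_n\theta=0\ \text{ on }\Gamma,\qquad (u,\theta)(\cdot,0)=(u_0,\theta_0),
\end{gathered}
\end{equation}
where $\nabla\wedge u:=\partial_1u_2-\partial_2u_1$.

Local controllability of the Boussinesq system with a reduced number of controls is studied in \cite{FGIP06,Ca12,Mo20}; see \cite{HS26} for a recent approach of Lebeau--Robbiano type. Global results with controls in both equations include \cite{CFLMS23} and, for finite-dimensional controls on the torus, \cite{R25}. Our argument borrows several ideas. Carrying the fluid through the control region by a large auxiliary flow is Coron's return method \cite{Co96,Co07}. Spatially uniform flows serve this purpose in \cite{NR22,NR24,R24}, and we take from \cite{NR24,R24} the device of producing such a flow by a localized temperature profile whose side effects are absorbed into the control. That a rapidly moving actuator imitates a distributed one was exploited for the heat equation by Castro and Zuazua \cite{CZ05}, and stability under rapidly oscillating forces is a basic tool in the method of Agrachev and Sarychev \cite{AS06}. Using one unknown as the control for another is the familiar trick of adding an integrator (cf.\ \cite{Co07}), and our density argument is an elementary case of the duality used for controls with a vanishing component (cf.\ \cite{Fa96}). What is new is the observation that these ideas solve \eqref{eq:B} directly, with viscosity and nonlinearity kept in full. No controllability result is used in the proof.

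\subsection{Main result}

Let $\mathbf{H}$ be the space of all $u\in L^2(\C;\R^2)$ with $\nabla\cdot u=0$ in $\C$ and $u\cdot n=0$ on $\Gamma$, and put $\mathbf{V}:=\mathbf{H}\cap H^1(\C;\R^2)$. Solutions to \eqref{eq:B} are understood in the Leray--Hopf sense.

\begin{thrm}[Main result]\label{thm:main}
Fix any
\begin{itemize}
\item numbers $\nu,\tau,T,\varepsilon>0$,
\item initial state $(u_0,\theta_0)\in\mathbf{H}\times L^2(\C)$,
\item target $(u_T,\theta_T)\in\mathbf{H}\times H^2(\C)$ with $\nabla\wedge u_T\in H^1_0(\C)$ and $\partial_n\theta_T|_\Gamma=0$,
\item forces $(\Phi,\psi)\in L^2((0,T);\mathbf{V}\times H^1(\C))$.
\end{itemize}
Then there is $\eta\in C^\infty(\overline{\C}\times[0,T])$ with $\operatorname{supp}(\eta)\subset\omega\times(0,T)$ for which the unique solution to \eqref{eq:B} obeys
\[
\|u(\cdot,T)-u_T\|_{H^2(\C)}+\|\theta(\cdot,T)-\theta_T\|_{H^2(\C)}<\varepsilon .
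\]
\end{thrm}

\begin{rmrk}
This contains \cite[Theorem 1.1]{R24}. There it is assumed in addition that the states and forces have zero average and that the forces have a square integrable time derivative.
\end{rmrk}

\begin{rmrk}
The geometry is used twice. The walls exclude the shear flows $(g(x_2),0)$, which on the torus are orthogonal to every buoyancy force; this is what makes Theorem~\ref{thm:everywhere} simple. The absence of friction allows a uniform flow along the walls to be added to a solution, as is done in Theorem~\ref{thm:local}. This second step does not apply to walls with friction or to the no-slip condition.
\end{rmrk}

\section{Proof of the main result}

There are two steps. 1) The system is approximately controllable when the temperature control may act everywhere; see Section~\ref{sec:everywhere}. 2) Such a control can be imitated from within the strip; see Section~\ref{sec:local}. They are put together in Section~\ref{sec:conclusion}.

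\subsection{Preliminaries on the Boussinesq system}

As usual for flat free-slip walls, we remove the boundary by reflection. Let $\D:=(\R/4\mathbb{Z})\times\T$. The words even and odd refer to the reflection $x_1\mapsto 2-x_1$ of $\D$, whose fixed set is $\Gamma$. For integers $k\ge0$, set
\begin{gather*}
V^k:=\{u\in H^k(\D;\R^2)\mid \nabla\cdot u=0,\ u_1\text{ odd},\ u_2\text{ even}\},\\
E^k:=\{\theta\in H^k(\D)\mid \theta\text{ even}\},\qquad \HH^k:=V^k\times E^k,
\end{gather*}
all with the norm $\|\cdot\|_k$ of $H^k(\D)$. We abbreviate $L^2((0,T);Y)$ by $L^2_TY$.

The even extension of a function in $H^1(\C)$ and the odd extension of a function in $H^1_0(\C)$ belong to $H^1(\D)$. Hence extension by parity identifies $\mathbf{H}\times L^2(\C)$ with $\HH^0$ and $\mathbf{V}\times H^1(\C)$ with $\HH^1$. The target in Theorem~\ref{thm:main} extends to an element of $\HH^2$. Indeed, $u_T\in H^2(\C)$ by div-curl regularity, and the three odd first derivatives $\partial_2u_{T,1}$, $\partial_1u_{T,2}$, $\partial_1\theta_T$ vanish on $\Gamma$. Conversely, elements of $\HH^2$ satisfy the boundary conditions in \eqref{eq:B} by parity.

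Let $\PP$ be the Leray projector on $\D$. It is an orthogonal projection in each $H^k$, commutes with translations, and respects the above parities. The test functions for \eqref{eq:B} form the space $\HH^1$, and extension doubles every integral in the weak formulation. Thus \eqref{eq:B} is equivalent to the problem
\begin{equation}\label{eq:abs}
\partial_ty+Ay=N(y)+F,\qquad y(0)=y_0
\end{equation}
for $y=(u,\theta)$, with $F=(\Phi,\psi+\mathbb{I}_\omega\eta)$ and
\[
Ay:=-(\nu\Delta u,\tau\Delta\theta),\qquad N(y):=\big(\PP[\theta e_2-(u\cdot\nabla)u],\,-(u\cdot\nabla)\theta\big).
\]
The spaces $\HH^k$ share an orthogonal basis of trigonometric eigenfunctions of $A$. The following fact is classical (cf.\ \cite{FMT87,Te01}), and we recall the estimates behind it.

\begin{lmm}\label{lem:wp}
Let $k\in\{0,1,2\}$, $y_0\in\HH^k$, and $F\in L^2_T\HH^1$. Then \eqref{eq:abs} has a unique solution $S(y_0,F)\in C([0,T];\HH^k)\cap L^2_T\HH^{k+1}$, and $S$ maps bounded sets to bounded sets.
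\end{lmm}

\begin{proof}
Since $(N(y),y)_{L^2}=(\theta,u_2)_{L^2}$, the Galerkin approximations are bounded in $L^\infty_T\HH^0\cap L^2_T\HH^1$, hence in $L^4(\D\times(0,T))$ by Ladyzhenskaya's inequality. For $k=1,2$, write the quadratic terms as $\nabla\cdot(u\otimes y)$. The Gagliardo--Nirenberg inequalities give
\[
\|u\otimes y\|_k\le C\|y\|_{L^4}\|y\|_{W^{k,4}}\le C\|y\|_{L^4}\|y\|_k^{1/2}\|y\|_{k+1}^{1/2},
\]
so that
\[
\tfrac{\mathrm{d}}{\mathrm{d}t}\|y\|_k^2+c\|y\|_{k+1}^2\le C(1+\|y\|_{L^4}^4)\|y\|_k^2+C\|F\|_1^2 .
\]
This yields existence and the bounds. Continuity in time follows from $\partial_ty\in L^2_TH^{k-1}$. The difference $z$ of two solutions $y,\tilde y$ obeys $\frac{\mathrm{d}}{\mathrm{d}t}\|z\|_0^2\le C(1+\|y\|_{L^4}^4)\|z\|_0^2$, which gives uniqueness.
\end{proof}

We write $S_T(y_0,F)$ for the solution at time $T$, and $LF(t):=\int_0^te^{-(t-r)A}F(r)\dd r$. The Cauchy--Schwarz inequality, applied to each Fourier mode, shows that
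\begin{equation}\label{eq:L}
\|LF(t)\|_2\le C\|F\|_{L^2((0,t);\HH^1)},\qquad t\in[0,T].
\end{equation}
All limits in this note are taken by means of the next lemma.

\begin{lmm}\label{lem:stab}
Let $y_0\in\HH^2$ and $F\in L^2_T\HH^1$. Let $(F_m)$ be a bounded sequence in $L^2_T\HH^1$ such that $L(F_m-F)(t)\to0$ in $\HH^2$ for every $t\in[0,T]$. Then $S_T(y_0,F_m)\to S_T(y_0,F)$ in $\HH^2$. In particular, this holds if $F_m\to F$ in $L^2_T\HH^1$.
\end{lmm}

\begin{proof}
By Lemma~\ref{lem:wp}, the solutions $y_m:=S(y_0,F_m)$ and $y:=S(y_0,F)$ are bounded in $C([0,T];\HH^2)$. As $H^2(\D)$ is an algebra, $\|N(y_m)-N(y)\|_1\le C\|y_m-y\|_2$. Put $\alpha_m(t):=\|L(F_m-F)(t)\|_2^2$. Duhamel's formula and \eqref{eq:L} give
\[
\|y_m(t)-y(t)\|_2^2\le2\alpha_m(t)+C\int_0^t\|y_m(r)-y(r)\|_2^2\dd r .
\]
By Gr\"onwall's inequality, $\|y_m(T)-y(T)\|_2^2\le2\alpha_m(T)+C\int_0^T\alpha_m\dd r$. The right-hand side tends to zero, since $\alpha_m\to0$ pointwise and the $\alpha_m$ are uniformly bounded by \eqref{eq:L}.
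\end{proof}

\subsection{Steering the velocity through the temperature}\label{sec:everywhere}

If the heat source may act everywhere, the whole temperature trajectory can be prescribed. It then serves as a control for the Navier--Stokes equations.

\begin{thrm}\label{thm:everywhere}
Let $y_0,y_T\in\HH^3$, $F\in L^2_T\HH^1$, and $\varepsilon>0$. There is $h\in L^2_TE^1$ with
\[
\|S_T(y_0,F+(0,h))-y_T\|_2<\varepsilon .
\]
\end{thrm}

\begin{proof}
Write $y_0=(u_0,\theta_0)$, $y_T=(u_T,\theta_T)$, and $F=(\Phi,\psi)$.

\step{Step 1. Buoyancy forces are dense.}
Suppose that $v\in V^1$ is orthogonal in $H^1$ to $\PP(\zeta e_2)$ for all $\zeta\in E^3$. Then $v_2\in E^1$ is orthogonal to the dense subspace $E^3$, so $v_2=0$. Incompressibility gives $\partial_1v_1=0$, and since $v_1$ is odd, $v=0$. Hence the fields $\PP(\zeta e_2)$ with $\zeta\in E^3$ are dense in $V^1$. Consequently, those with $\zeta\in C_c^\infty((0,T);E^3)$ are dense in $L^2_TV^1$.

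\step{Step 2. Choosing the trajectory.}
Let $(\bar u,\bar\theta)(t):=(1-t/T)y_0+(t/T)y_T$ and
\[
f:=\partial_t\bar u-\nu\Delta\bar u+\PP[(\bar u\cdot\nabla)\bar u]\in L^2_TV^1 .
\]
By Step 1, there are $\zeta_m\in C_c^\infty((0,T);E^3)$ such that $\theta_m:=\bar\theta+\zeta_m$ satisfies
\[
f_m:=\PP(\theta_me_2)+\Phi\longrightarrow f\quad\text{in }L^2_TV^1 .
\]
Let $u_m$ solve the Navier--Stokes equations with initial state $u_0$ and force $f_m$. These equations are the case of \eqref{eq:abs} with zero temperature: $(u_m,0)=S((u_0,0),(f_m,0))$, and likewise $(\bar u,0)=S((u_0,0),(f,0))$. Lemma~\ref{lem:stab} therefore gives $u_m(T)\to u_T$ in $V^2$. Moreover, $\theta_m(0)=\theta_0$ and $\theta_m(T)=\theta_T$. With
\[
h_m:=\partial_t\theta_m-\tau\Delta\theta_m+(u_m\cdot\nabla)\theta_m-\psi\in L^2_TE^1,
\]
we have $(u_m,\theta_m)=S(y_0,F+(0,h_m))$. Take $h:=h_m$ with $m$ large.
\end{proof}

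\subsection{Localizing the control}\label{sec:local}

Fix $\chi\in C^\infty(\T)$ with $\operatorname{supp}(\chi)\subset(a,b)$ and $\frac1{2\pi}\int_\T\chi=1$, and regard it as a function of $x_2$. Denote the vertical average of a force $F$ by
\[
\langle F\rangle(x,t):=\frac1{2\pi}\int_\T F(x+se_2,t)\dd s .
\]
Seen from a fluid that circulates rapidly along the channel, the strip visits every point, and the given forces are averaged.

\begin{thrm}\label{thm:local}
Let $y_0\in\HH^2$, $F\in L^2_T\HH^1$, and $h\in L^2_TE^1$. There are controls $\eta_m\in L^2_TE^1$, vanishing for $x_2\notin\operatorname{supp}(\chi)$, such that
\[
S_T(y_0,F+(0,\eta_m))\longrightarrow S_T(y_0,\langle F\rangle+(0,h))\quad\text{in }\HH^2\text{ as }m\to\infty .
\]
\end{thrm}

\begin{proof}
Write $F=(\Phi,\psi)$ and define
\begin{gather*}
\sigma(t):=\frac{2\pi t}{T}-\sin\frac{2\pi t}{T},\\
G(t,s)(x):=F(x+se_2,t)+\big(0,\chi(x_2+s)h(x,t)\big),\qquad s\in\T .
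\end{gather*}
Translations act continuously on $\HH^1$, so $G\in\mathcal{G}:=L^2_TC(\T;\HH^1)$. For any $G\in\mathcal{G}$ and $m\in\mathbb{N}$, put
\[
G_m(t):=G(t,m\sigma(t)),\qquad \overline G(t):=\frac1{2\pi}\int_\T G(t,s)\dd s .
\]
For our choice of $G$, one has $\overline G=\langle F\rangle+(0,h)$.

\step{Step 1. Change of frame.}
We construct $\eta_m$ with
\begin{equation}\label{eq:frame}
S_T(y_0,F+(0,\eta_m))=S_T(y_0,G_m).
\end{equation}
Let $X:=m\sigma$ and $(v,\vartheta):=S(y_0,G_m)$. Using the notation $g^X(x,t):=g(x-X(t)e_2,t)$, set
\[
u:=v^X+X'e_2,\qquad \theta:=\vartheta^X+X''\chi .
\]
Then $(u,\theta)\in C([0,T];\HH^2)\cap L^2_T\HH^3$. At $t=0$ and $t=T$, we have $X\in2\pi\mathbb{Z}$ and $X'=X''=0$, so $(u,\theta)=(v,\vartheta)$ at both times.

The chain rule gives $(\partial_t+u\cdot\nabla)g^X=[(\partial_t+v\cdot\nabla)g]^X$ for any $g$, and $G_m^X=F+(0,\chi h^X)$ by the definition of $G$. Also $\PP(\chi e_2)=e_2$, because $\chi-1$ has zero mean and $(\chi-1)e_2$ is thus the gradient of a periodic function. It follows that
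\begin{align*}
\partial_tu-\nu\Delta u+\PP[(u\cdot\nabla)u]&=\PP(\vartheta^Xe_2)+\Phi+X''e_2=\PP(\theta e_2)+\Phi,\\
\partial_t\theta-\tau\Delta\theta+(u\cdot\nabla)\theta&=\psi+\eta_m,
\end{align*}
where
\[
\eta_m:=\chi h^X+X'''\chi+X''\,(u_2\chi'-\tau\chi'') .
\]
This function belongs to $L^2_TE^1$ and vanishes for $x_2\notin\operatorname{supp}(\chi)$. By uniqueness, $(u,\theta)=S(y_0,F+(0,\eta_m))$, which proves \eqref{eq:frame}.

\step{Step 2. Averaging.}
The sequence $(G_m)$ is bounded in $L^2_T\HH^1$. In view of \eqref{eq:frame} and Lemma~\ref{lem:stab}, it remains to show that for each $t\in[0,T]$,
\begin{equation}\label{eq:avg}
L(G_m-\overline G)(t)\longrightarrow0\quad\text{in }\HH^2 .
\end{equation}
We prove this for all $G\in\mathcal{G}$. By \eqref{eq:L}, the linear maps $G\mapsto L(G_m-\overline G)(t)$ from $\mathcal{G}$ to $\HH^2$ are bounded uniformly in $m$, so it suffices to consider a family with dense span. By Fej\'er's theorem, such a family is formed by the real and imaginary parts of
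\[
G(t,s)=\beta(t)e^{i\ell s}\phi,
\]
where $\beta\in L^2(0,T)$, $\ell\in\mathbb{Z}$, and $\phi$ is an eigenfunction of $A$, say $A\phi=\lambda\phi$. If $\ell=0$, then $G_m=\overline G$. If $\ell\neq0$, then $\overline G=0$ and
\[
LG_m(t)=\Big(\int_0^te^{-\lambda(t-r)}\beta(r)\,e^{i\ell m\sigma(r)}\dd r\Big)\phi .
\]
Since $\sigma'>0$ on $(0,T)$, the substitution $s=\sigma(r)$ turns this integral into $\int_0^{2\pi}\gamma(s)e^{i\ell ms}\dd s$, with $\gamma\in L^1(0,2\pi)$ independent of $m$. The Riemann--Lebesgue lemma gives \eqref{eq:avg}.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

Extended to $\D$, the data of Theorem~\ref{thm:main} are $y_0\in\HH^0$, $y_T\in\HH^2$, and $F=(\Phi,\psi)\in L^2_T\HH^1$. It suffices to find an even function $\eta\in C^\infty(\D\times[0,T])$, compactly supported in $\{a<x_2<b\}\times(0,T)$, with
\begin{equation}\label{eq:goal}
\|S_T(y_0,F+(0,\eta))-y_T\|_2<\varepsilon .
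\end{equation}

\step{Step 1. Regular states.}
By Lemma~\ref{lem:wp}, an uncontrolled solution starting in $\HH^k$, $k\le2$, lies in $\HH^{k+1}$ at almost every later time. Applying this three times, we find $T_0\in(0,T)$ at which the uncontrolled solution issued from $y_0$ lies in $\HH^3$. We use the zero control up to time $T_0$ and take $T_0$ as the new initial time. Thus we may assume $y_0\in\HH^3$. By density, we may also assume $y_T\in\HH^3$.

\step{Step 2. A localized control.}
Theorem~\ref{thm:everywhere}, applied with the force $\langle F\rangle\in L^2_T\HH^1$, provides $h\in L^2_TE^1$ with
\[
\|S_T(y_0,\langle F\rangle+(0,h))-y_T\|_2<\varepsilon .
\]
By Theorem~\ref{thm:local}, the inequality \eqref{eq:goal} holds for $\eta=\eta_m$ once $m$ is large. Fix such an $m$.

\step{Step 3. A smooth control.}
Cut $\eta_m$ off near $t=0$ and $t=T$, and mollify it in $(x,t)$ with a kernel that is symmetric in $x_1$. This approximates $\eta_m$ in $L^2_TE^1$ by smooth even functions compactly supported in $\{a<x_2<b\}\times(0,T)$. By Lemma~\ref{lem:stab}, the strict inequality \eqref{eq:goal} persists for a sufficiently close approximation $\eta$. The restriction of $\eta$ to the channel is the control required in Theorem~\ref{thm:main}.\qed

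\begin{thebibliography}{99}

\bibitem{AS06} A.~A. Agrachev and A.~V. Sarychev, \emph{Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing}, Comm. Math. Phys. \textbf{265} (2006), 673--697.

\bibitem{Ca12} N.~Carre\~no, \emph{Local controllability of the $N$-dimensional Boussinesq system with $N-1$ scalar controls in an arbitrary control domain}, Math. Control Relat. Fields \textbf{2} (2012), 361--382.

\bibitem{CZ05} C.~Castro and E.~Zuazua, \emph{Unique continuation and control for the heat equation from an oscillating lower dimensional manifold}, SIAM J. Control Optim. \textbf{43} (2005), 1400--1434.

\bibitem{CFLMS23} F.~W. Chaves-Silva, E.~Fern\'andez-Cara, K.~Le~Balc'h, J.~L.~F. Machado, and D.~A. Souza, \emph{Global controllability of the Boussinesq system with Navier-slip-with-friction and Robin boundary conditions}, SIAM J. Control Optim. \textbf{61} (2023), 484--510.

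\bibitem{Co96} J.-M. Coron, \emph{On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions}, ESAIM Control Optim. Calc. Var. \textbf{1} (1995/96), 35--75.

\bibitem{Co07} J.-M. Coron, \emph{Control and nonlinearity}, Math. Surveys Monogr. 136, Amer. Math. Soc., Providence, RI, 2007.

\bibitem{Fa96} C.~Fabre, \emph{Uniqueness results for Stokes equations and their consequences in linear and nonlinear control problems}, ESAIM Control Optim. Calc. Var. \textbf{1} (1996), 267--302.

\bibitem{FGIP06} E.~Fern\'andez-Cara, S.~Guerrero, O.~Yu. Imanuvilov, and J.-P. Puel, \emph{Some controllability results for the $N$-dimensional Navier--Stokes and Boussinesq systems with $N-1$ scalar controls}, SIAM J. Control Optim. \textbf{45} (2006), 146--173.

\bibitem{FMT87} C.~Foias, O.~Manley, and R.~Temam, \emph{Attractors for the B\'enard problem: existence and physical bounds on their fractal dimension}, Nonlinear Anal. \textbf{11} (1987), 939--967.

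\bibitem{HS26} V.~Hern\'andez-Santamar\'ia, \emph{A Lebeau--Robbiano approach to the controllability of the Boussinesq system with a reduced number of controls}, arXiv:2608.12815 (2026).

\bibitem{Mo20} C.~Montoya, \emph{Remarks on local controllability for the Boussinesq system with Navier boundary condition}, C. R. Math. Acad. Sci. Paris \textbf{358} (2020), 169--175.

\bibitem{NR22} V.~Nersesyan and M.~Rissel, \emph{Localized and degenerate controls for the incompressible Navier--Stokes system}, Comm. Pure Appl. Math. \textbf{78} (2025); arXiv:2212.01221.

\bibitem{NR24} V.~Nersesyan and M.~Rissel, \emph{Global controllability of Boussinesq flows by using only a temperature control}, arXiv:2404.09903 (2024).

\bibitem{R24} M.~Rissel, \emph{Global controllability of Boussinesq channel flows only through the temperature}, arXiv:2411.02200 (2024).

\bibitem{R25} M.~Rissel, \emph{Controllability of Boussinesq flows driven by finite-dimensional and physically localized forces}, arXiv:2506.19764 (2025).

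\bibitem{Te01} R.~Temam, \emph{Navier--Stokes equations: theory and numerical analysis}, AMS Chelsea, Providence, RI, 2001.

\end{thebibliography}

\end{document}
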